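\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}{\Large\bf Condensation and exclusion for multicomponent commutation relations and non-abelian anyons}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}

\noindent We ask how many quasiparticles with a generalized statistics can occupy one mode. We prove a dichotomy for all multicomponent commutation relations (MCR) whose exchange matrix $Q(y,y')$ is Lipschitz on either side of the diagonal, and for all non-abelian anyon models. If the braid group acting on the internal states of $n$ nearby particles has an invariant vector for every $n$, then the particles can condense completely. Otherwise there is $\delta>0$ such that, in every $N$-particle state, no mode holds more than $CN^{1-\delta}$ particles. This bound holds for every unitary representation of the braid group with a spectral gap, and it forbids condensation even for some particles of integer spin. For particles of topological spin $e^{\pm i\pi\alpha}$ we prove a fractional Pauli principle: for every $j$, the $j$th occupation number is at most $C(N/j)^{1-\alpha}$. This is sharp for all statistics of group type. If $Q$ is also continuous, there is no intermediate behaviour. Either condensation is possible or the creation operators are bounded, and the partial trace of $Q(y,y)$ decides which.
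}\vspace{2mm}

\noindent{\bf Keywords:} Plekton; Non-abelian anyon; Pauli principle; Bose--Einstein condensation; Yang--Baxter equation\vspace{2mm}

\noindent{\bf Mathematics Subject Classification (2020):} Primary 81V27, 81R10; Secondary 20F36, 47B10.

\section{Introduction and preliminaries}

Any number of bosons can share a mode, while two identical fermions cannot. Both facts follow from the commutation relations alone, so they hold for every Hamiltonian and at every temperature. In this paper we find the corresponding statement for quasiparticles whose exchange is described by matrices. We determine which of them can condense, and we prove an exclusion principle for all the others.

\subsection{Multicomponent commutation relations}

We follow \cite{LM,GM,DKLP,LO}. Let $X=\R^d=\R\times Z$ with $d\ge1$, and write $x=(y,z)$. Let $V=\mathbb C^r$, with standard basis $e_1,\dots,e_r$. For $y\ne y'$, let $Q(y,y')$ be a unitary operator in $V^{\otimes2}$. Assume that $Q(y,y')^*=Q(y',y)$ and
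\[
Q_1(y_1,y_2)Q_2(y_1,y_3)Q_1(y_2,y_3)=Q_2(y_2,y_3)Q_1(y_1,y_3)Q_2(y_1,y_2),
\]
where $Q_i$ acts on the tensor factors $i$ and $i+1$. The $N$-particle space consists of all $\Psi\in L^2(X^N;V^{\otimes N})$ with
\[
\Psi(x_1,\dots,x_N)=Q_i(y_i,y_{i+1})\Psi(x_1,\dots,x_{i+1},x_i,\dots,x_N),\qquad 1\le i<N.
\]
The sum of these spaces is the Fock space. Its creation operators $a^+(f)$, $f\in L^2(X;V)$, and their adjoints satisfy the $Q$-MCR.

We call $Q$ {\it regular} if it is Lipschitz on bounded subsets of $\{y<y'\}$. The limits
\[
R_s:=\lim_{y,y'\to s,\ y<y'}Q(y,y'),\qquad s\in\R,
\]
are then $R$-{\it matrices}, i.e., unitary solutions of $R_1R_2R_1=R_2R_1R_2$. An $R$-matrix defines a representation $\sigma_i\mapsto R_i$ of the braid group $B_n$ in $V^{\otimes n}$.

Two cases are of particular interest. Lytvynov and Othman \cite{LO} study functions $Q$ that are continuous on $\R^2$. Braid statistics, on the other hand, is described by a {\it step function}: $Q(y,y')=R$ for all $y<y'$.

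Many non-abelian anyons do not come from an $R$-matrix, and we include them as well. By an {\it anyon model} we mean a simple object $\tau$ of a unitary braided fusion category, see \cite[Appendix~E]{Kit}. The space $V^{\otimes N}$ is then replaced by $\K_N=\bigoplus_c\Hom(c,\tau^{\otimes N})$, where $c$ runs over the simple objects.

\subsection{Exclusion and condensation}

The {\it one-particle density matrix} of a unit $N$-particle vector $\Psi$ is the operator $\gamma_\Psi\ge0$ in $L^2(X)$ given by
\[
\langle g,\gamma_\Psi g\rangle=\sum_{k=1}^r\|a^+(ge_k)^*\Psi\|^2 .
\]
Its eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ are the {\it occupation numbers}, and their sum is $N$. Condensation means that $\lambda_1$ is of order $N$ \cite{PO}. The Pauli principle says that $\lambda_1\le r$ for fermions. For an interval $J$, let $\Lambda_N(J)$ be the supremum of $\langle g,\gamma_\Psi g\rangle$ over all unit vectors $\Psi$ and all unit vectors $g$ supported in $J\times Z$.

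Let us recall what is known about exclusion for these relations. For scalar $Q$, Liguori and Mintchev \cite{LM} proved that $\|a^+(f)\|\le\|f\|$ holds for all $f$ exactly when the kernel $Q$ is negative semidefinite. Bo\.zejko, Lytvynov and Wysocza\'nski \cite{BLW} asked for which statistics the fermionic boundedness persists, and showed that anyons other than fermions violate this criterion. Goldin and Majid \cite{GM} proved that $a^+(f)^k=0$ when the anyon phase is a nontrivial $k$th root of unity. In \cite{LO}, the partial trace of $Q(y,y)$ is assumed to be a scalar $\varkappa$, and the covariance $K$ of a quasi-free state is subject to $1+\varkappa K\ge0$; see also \cite{Ly}. For $\varkappa<0$ this is an exclusion principle within that family of states.

In the physics literature, density matrices have been computed for particular ground states, e.g.\ in \cite{SC}, while Haldane \cite{Hal} takes fractional exclusion as a postulate. Exclusion in the different sense of a lower bound on the kinetic energy was proved in \cite{LS,LQ}. The algebraic theory of anyon condensation \cite{BS,Kong,Neu} describes a condensate by a commutative algebra in the category, without reference to occupation numbers. For matrix-valued exchange, we know of no earlier criterion for condensation in the sense of \cite{PO}.

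\subsection{Description of the results}

Our main result is a dichotomy (Theorem~\ref{dich}). Let $Q$ be regular and let $J$ be a compact interval. If, for some $s\in J$, the matrix $R_s$ has a braid-invariant vector in every $V^{\otimes n}$, then $\Lambda_N(J)=N$. In all other cases,
\[
\Lambda_N(J)\le CN^{1-\delta}\qquad\text{for some }\delta>0.
\]
The same alternative holds for every anyon model. It comes from an estimate for arbitrary unitary representations of $B_N$, in which $C$ and $\delta$ depend only on a spectral gap (Theorem~\ref{gap}). The idea is to cut a nearly extremal mode into pieces. Unless a fixed fraction of the occupation is lost in this way, all pieces act alike on the state, and the exchange relations then produce an almost invariant vector.

Our second result controls all occupation numbers, with an explicit exponent (Theorem~\ref{pauli}). For an anyon of quantum dimension $d_\tau$ and topological spin $e^{\pm i\pi\alpha}$, $0<\alpha\le1$, every state satisfies
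\[
\lambda_j\le 10\,d_\tau^{\,\alpha}\,(N/j)^{1-\alpha},\qquad j=1,2,\dots
\]
This interpolates between the trivial bound $N/j$ for bosons and the Pauli principle. For a step function $Q$, the spin is read off from the partial trace of $R$. As a consequence, every translation-invariant gas of such particles has an absolutely continuous momentum distribution.

Our third result concerns the continuous functions $Q$ of \cite{LO}, under the sole additional assumption of regularity (Theorem~\ref{cont}). The creation operators with compact support in $y$ are all bounded if the partial trace of $Q(y,y)$ is negative definite for every $y$. Otherwise complete condensation is possible.

Two limitations should be stated. The exponent $\delta$ in the dichotomy is not optimal, and we prove sharpness of the exponent $1-\alpha$ only for a class of statistics that contains those of group type. Also, $\gamma_\Psi$ is the two-point function of the fields in the MCR. For planar anyons these fields carry strings in the $z$-direction, and density matrices in other gauges are different objects, cf.\ \cite{CBM}.

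Section~\ref{s2} collects basic properties of the annihilation operators. The three results are proved in Sections~\ref{s3}, \ref{s4} and \ref{s5}. Section~\ref{s6} contains examples.

\section{The one-particle density matrix}\label{s2}

Scalar products are linear in the second argument. An {\it $N$-particle system} is a separable Hilbert space $\K$ together with unitary operators $\sigma_i(y,y')$, $1\le i<N$, of one of the following two kinds.
\begin{itemize}
\item[(Q)] $\K=V^{\otimes N}$ and $\sigma_i(y,y')=Q_i(y,y')$.
\item[(B)] $\K$ carries a unitary representation of $B_N$ with generators $\sigma_i$. We set $\sigma_i(y,y')=\sigma_i$ for $y<y'$ and $\sigma_i(y,y')=\sigma_i^{-1}$ for $y>y'$.
\end{itemize}
In both cases the operators
\[
(U_i\Psi)(x_1,\dots,x_N)=\sigma_i(y_i,y_{i+1})\Psi(x_1,\dots,x_{i+1},x_i,\dots,x_N)
\]
define a unitary representation of the symmetric group in $L^2(X^N;\K)$.

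For $0\le k\le N$, let $\F^k$ be the space of square-integrable $\K$-valued functions of $x_{k+1},\dots,x_N$ that are fixed by $U_{k+1},\dots,U_{N-1}$. A {\it state} is a unit vector of $\F^0$. For $g\in L^2(X)$, define $A(g):\F^k\to\F^{k+1}$ by
\[
A(g)\Psi=\sqrt{N-k}\int_X\overline{g(x)}\,\Psi(x,\cdot)\,dx .
\]
The density matrix of a state $\Psi$ is defined by $\langle g,\gamma_\Psi g\rangle=\|A(g)\Psi\|^2$. In case (Q), $\F^k$ is $V^{\otimes k}$ tensored with the $(N-k)$-particle space, and $A(g)$ is the column of the operators $a^+(ge_1)^*,\dots,a^+(ge_r)^*$. So this definition agrees with the one in the Introduction.

Let $\mathbb P_m$ be the average of the symmetric group acting on $m$ variables, and let $U$ exchange the first two of them. The double coset decomposition of $S_m$ with respect to $S_{m-1}$ gives
\begin{equation}\label{coset}
m\,\mathbb P_m=(1\otimes\mathbb P_{m-1})\big(1+(m-1)U\big)(1\otimes\mathbb P_{m-1}).
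\end{equation}

\begin{lemma}\label{exch}
Let $m=N-k\ge2$, $\Psi\in\F^k$, $\eta\in\F^{k+1}$ and $g,h\in L^2(X)$ with $\langle g,h\rangle=0$. Then
\begin{align*}
A(h)A(g)\Psi&=\sqrt{m(m-1)}\iint\overline{g(x)h(x')}\,\sigma_{k+1}(y,y')\Psi(x',x,\cdot)\,dx\,dx',\\
\langle A(g)^*\eta,A(h)^*\eta\rangle&=(m-1)\iint\overline{g(x)}h(x')\big\langle\eta(x',\cdot),\sigma_{k+1}(y,y')\eta(x,\cdot)\big\rangle\,dx\,dx'.
\end{align*}
In particular, suppose that $\sigma_{k+1}(y,y')$ equals a constant $\sigma$ whenever $g(x)h(x')\ne0$. Then
\begin{equation}\label{rel}
A(h)A(g)=\sigma A(g)A(h),\qquad\langle A(g)^*\eta,A(h)^*\eta\rangle=\langle A(h)\eta,\sigma A(g)\eta\rangle .
\end{equation}
\end{lemma}

\begin{proof}
The first formula is the equality $\Psi=U_{k+1}\Psi$. The second follows from $A(g)^*\eta=\sqrt m\,\mathbb P_m(g\otimes\eta)$ and \eqref{coset}.
\end{proof}

The next lemma says that only the particles in the support of a mode matter.

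\begin{lemma}\label{loc}
Let $g$ be supported in $\Omega=I\times Z$. Let $\Psi\in\F^k$ vanish unless exactly $j\ge1$ of its arguments lie in $\Omega$. Suppose that $\|A(g)\|^2\le L$ for the $j$-particle system $(\K;\sigma_{k+1},\dots,\sigma_{k+j-1})$. Then $\|A(g)\Psi\|^2\le L\|\Psi\|^2$.
\end{lemma}

\begin{proof}
To simplify notation, let $k=0$. The pointwise norm of $A(g)\Psi$ is a symmetric function. It vanishes unless exactly $j-1$ of its arguments lie in $\Omega$. Hence $\|A(g)\Psi\|^2$ equals
\[
\binom Nj\int_{(X\setminus\Omega)^{N-j}}\bigg[\,j\int_{\Omega^{j-1}}\Big\|\int\overline{g(x)}\Psi(x,x_2,\dots,x_N)\,dx\Big\|^2dx_2\cdots dx_j\bigg]dx_{j+1}\cdots dx_N .
\]
For fixed $x_{j+1},\dots,x_N$, the function $\Psi$ is a vector of the $j$-particle system. So the bracket is at most $L\int_{\Omega^j}\|\Psi\|^2\,dx_1\cdots dx_j$. It remains to use the symmetry of the pointwise norm of $\Psi$.
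\end{proof}

To handle non-constant $Q$, we separate variables.

\begin{lemma}\label{sep}
Let $I,I'$ be intervals of length at most $\ell$. Let $E$ be a matrix-valued function on $I\times I'$ with Lipschitz constant at most $C$ and with $\|E\|\le C\ell$. Then
\[
E(y,y')=\int u_t(y)v_t(y')\,T_t\;\nu(dt),
\]
where $u_t,v_t$ are scalar functions bounded by $1$, $\|T_t\|\le1$, and the measure $\nu$ has mass at most $C'\ell$. The constant $C'$ depends only on $C$ and on the size of the matrices.
\end{lemma}

\begin{proof}
Let $s=\inf I$. Write $E(y,y')=E(s,y')+\int_I\mathbf 1_{\{t<y\}}\,\partial_1E(t,y')\,dt$ and expand in matrix units.
\end{proof}

\section{The condensation dichotomy}\label{s3}

Let $n\ge2$ and $0<\varepsilon\le1$. We call a unitary representation of $B_N$ in $\K$ {\it $(n,\varepsilon)$-gapped} if either $N<n$ or
\begin{equation}\label{gapdef}
\sum_{i=1}^{n-1}\|\sigma_iv-v\|^2\ge\varepsilon^2\|v\|^2,\qquad v\in\K .
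\end{equation}
Any $n-1$ consecutive generators are simultaneously conjugate to $\sigma_1,\dots,\sigma_{n-1}$. Hence the restriction of a gapped representation to consecutive strands is again gapped. A finite-dimensional representation of $B_n$ without nonzero invariant vectors is $(n,\varepsilon)$-gapped for some $\varepsilon$.

\begin{theorem}\label{gap}
For each $n\ge2$ there is $c_n>0$ with the following property. For every $N$ and every $(n,\varepsilon)$-gapped representation of $B_N$, each state $\Psi$ satisfies
\[
\|\gamma_\Psi\|\le4^{n+2}N^{1-c_n\varepsilon^2}.
\]
\end{theorem}

The proof rests on the following lemma, which produces almost invariant vectors.

\begin{lemma}\label{rigid}
Let $n\ge2$, $M=4^{n+2}$ and $0<\beta\le1$. Let $\F^0,\dots,\F^n$ be Hilbert spaces. Let $b_1,\dots,b_M$ be operators that map each $\F^k$, $k<n$, into $\F^{k+1}$, and put $b=\frac1M\sum_ib_i$. For $i<k$, let $\sigma_i$ act unitarily in $\F^k$ and commute with $b_1,\dots,b_M$. Assume:
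\begin{itemize}
\item[(a)] $\|b\|\le1$, $\ \sum_ib_i^*b_i\le(1+\beta)M$, and $\sum_ib_ib_i^*\le4M$;
\item[(b)] $\|b_jb_i-\sigma_{k+1}b_ib_j\|\le\beta$ on $\F^k$, for $i<j$ and $k\le n-2$;
\item[(c)] $|\langle b_i^*\eta,b_j^*\eta\rangle|\le\|b_i\eta\|\,\|b_j\eta\|+\beta\|\eta\|^2$, for $i\ne j$, $\eta\in\F^k$ and $1\le k<n$;
\item[(d)] $\|b\Psi\|^2\ge1-\beta$ for some unit vector $\Psi\in\F^0$.
\end{itemize}
Then $\xi=b^n\Psi$ satisfies $\|\xi\|\ge\frac34-C_n\sqrt\beta$ and $\|\sigma_i\xi-\xi\|\le C_n\sqrt\beta$ for $i<n$. The constant $C_n$ depends only on $n$.
\end{lemma}

\begin{proof}
Write $u\approx u'$ if $\|u-u'\|=O(\sqrt\beta)$, with a constant depending only on $n$. Put $\xi_k=b^k\Psi$ and $t_k=\|\xi_k\|\le1$. Note that $\|b_i\|\le\sqrt{2M}$.

{\it Step 1: invariance.} We claim that
\begin{equation}\label{same}
b_i\xi_k\approx\xi_{k+1}\qquad\text{for all $i$ and all }0\le k<n .
\end{equation}
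For $k=0$ this follows from (a) and (d), since
\[
\sum_i\|(b_i-b)\Psi\|^2=\sum_i\|b_i\Psi\|^2-M\|b\Psi\|^2\le2M\beta .
\]
Assume \eqref{same} for some $k\le n-2$. Put $u_i=b_i\xi_{k+1}$ and $\sigma=\sigma_{k+1}$. For $i<j$, condition (b) gives
\[
u_j\approx b_jb_i\xi_k\approx\sigma b_ib_j\xi_k\approx\sigma u_i .
\]
Taking $i=1$, we get $u_j\approx u_2$ for all $j\ge2$. Taking $j=3$, we get $u_1\approx u_2$. Hence each $u_i$ is close to the average $\xi_{k+2}$ of these vectors. This is \eqref{same} for $k+1$. Moreover,
\[
\sigma_{k+1}\xi_{k+2}\approx\sigma u_1\approx u_2\approx\xi_{k+2}.
\]
Applying $b^{n-k-2}$, we obtain $\sigma_{k+1}\xi\approx\xi$ for $k=0,\dots,n-2$.

{\it Step 2: $\xi$ is not small.} Let $1\le k<n$. We have $t_k^2=\langle b^*\xi_k,\xi_{k-1}\rangle\le\|b^*\xi_k\|$. We expand the square of this norm, and use (a) for the diagonal terms and (c), \eqref{same} for the others:
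\[
t_k^4\le\frac1{M^2}\sum_{i,j}\langle b_i^*\xi_k,b_j^*\xi_k\rangle\le\frac4M+\big(t_{k+1}+O(\sqrt\beta)\big)^2+\beta .
\]
Thus $t_k^2\le2M^{-1/2}+t_{k+1}+O(\sqrt\beta)$, and so
\[
1-t_{k+1}\le2(1-t_k)+2M^{-1/2}+O(\sqrt\beta).
\]
Since $1-t_1\le\beta$, iteration gives $1-t_n\le2^nM^{-1/2}+O(\sqrt\beta)=\frac14+O(\sqrt\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap}]
Choose $\beta\le1$ to be a small multiple of $\varepsilon^2$, the multiple depending only on $n$, such that $C_n\sqrt\beta\le\frac14$ and $(n-1)C_n^2\beta<\varepsilon^2/4$. The conclusion of Lemma~\ref{rigid} is then incompatible with \eqref{gapdef}. Define $\delta\in(0,1)$ by $M^\delta=1+\beta$. Then $\delta\ge c_n\varepsilon^2$ for some $c_n>0$.

Let $L_N$ be the supremum of $\|A(g)\Psi\|^2$ over all $(n,\varepsilon)$-gapped representations of $B_N$, all states $\Psi$ and all unit vectors $g$. Put $L_0=0$. We show that $L_N\le MN^{1-\delta}$ for all $N$.

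Suppose not. Take the smallest $N$ for which this fails, and write $L=L_N$. Since $L\le N$, we have $N>M$. By minimality,
\begin{equation}\label{min}
L_j\le L\,(j/N)^{1-\delta},\qquad0\le j\le N .
\end{equation}
Choose a representation, a state $\Psi$ and a unit vector $g$ with $\|A(g)\Psi\|^2\ge(1-\beta)L$. Divide $\R$ into consecutive intervals $I_1<\dots<I_M$ so that the restrictions $g_i$ of $g$ to $I_i\times Z$ satisfy $\|g_i\|^2=1/M$. Put
\[
b_i=ML^{-1/2}A(g_i),\qquad\text{so that}\qquad b=L^{-1/2}A(g).
\]
For $i<k$, the operator $\sigma_i$ acts pointwise in $\F^k$ and commutes with each $b_j$.

We check the assumptions of Lemma~\ref{rigid}. Condition (d) holds by construction. Conditions (b) and (c) hold by \eqref{rel}, with no error term. By \eqref{min}, $\|b\|\le1$ on each $\F^k$.

Let $N_i$ be the operator of multiplication by the number of arguments lying in $I_i\times Z$. The operator $b_i$ lowers $N_i$ by one. Hence Lemma~\ref{loc} and \eqref{min} give
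\[
b_i^*b_i\le M(N_i/N)^{1-\delta},\qquad b_ib_i^*\le M\big((N_i+1)/N\big)^{1-\delta}.
\]
We have $\sum_iN_i\le N$ and $\sum_i(N_i+1)\le2N$. By concavity,
\[
\sum_ib_i^*b_i\le M^{1+\delta}=(1+\beta)M,\qquad\sum_ib_ib_i^*\le2M^{1+\delta}\le4M .
\]
So (a) holds as well. Inequality \eqref{gapdef} passes from $\K$ to $\F^n$ by integration, and Lemma~\ref{rigid} yields a contradiction.
\end{proof}

We can now prove the main result. Invariant vectors are always assumed to be nonzero.

\begin{theorem}\label{dich}
(i) Let $Q$ be regular, and let $J$ be a compact interval of positive length. Suppose that, for some $s\in J$, the representation of $B_n$ defined by $R_s$ has an invariant vector for every $n$. Then $\Lambda_N(J)=N$ for all $N$. If there is no such $s$, then there exist $C,\delta>0$ such that $\Lambda_N(J)\le CN^{1-\delta}$ for all $N$.

(ii) Consider an anyon model, or a step function $Q$ with $\K_n=V^{\otimes n}$. If every $\K_n$ contains a $B_n$-invariant vector, then $\Lambda_N(\R)=N$ for all $N$. Otherwise there exist $C,\delta>0$ such that $\Lambda_N(\R)\le CN^{1-\delta}$ for all $N$.
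\end{theorem}

\begin{proof}
(ii) If $v\in\K_N$ is an invariant unit vector and $\|g\|=1$, then $\Psi=g^{\otimes N}v$ is a state with $\|A(g)\Psi\|^2=N$. Now suppose that $\K_n$ has no invariant vector. For $N\ge n$, the restriction of $\K_N$ to $B_n$ is a direct sum of subrepresentations of $\K_n$. So all $\K_N$ are $(n,\varepsilon)$-gapped with the same $\varepsilon$, and Theorem~\ref{gap} applies.

(i) Let $v\in V^{\otimes N}$ be a unit vector that is invariant for $R_s$. Let $g$ be a unit vector supported in $J\times Z$, within distance $\ell$ of $\{y=s\}$, and put $\Phi=g^{\otimes N}v$. Then $\|U_i\Phi-\Phi\|=O(\ell)$, hence $\|\mathbb P_N\Phi-\Phi\|\to0$ as $\ell\to0$. Therefore $\|A(g)\mathbb P_N\Phi\|^2\to N$.

Suppose next that there is no such $s$. By compactness and the triangle inequality, it suffices to prove the bound for some neighbourhood $I$ of a given point $s\in J$. The matrix $R=R_s$ satisfies \eqref{gapdef} for some $n$ and $\varepsilon$. Let $I$ be an interval of length $\ell$ centred at $s$.

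We repeat the proof of Theorem~\ref{gap} with $L_N=\Lambda_N(I)$, with a partition of $I$ in place of $\R$, and with $\sigma_i=R_i$. Only (b) and (c) need a new argument. For $i<j$, apply Lemma~\ref{sep} to $Q-R$ on $I_i\times I_j$, and insert the result in Lemma~\ref{exch}. Then \eqref{rel} holds for $g_i,g_j$ and $\sigma=R_{k+1}$, up to the errors
\[
\int(T_t)_{k+1}A(\bar u_tg_i)A(\bar v_tg_j)\,\nu(dt),\qquad\int\big\langle A(v_tg_j)\eta,(T_t)_{k+1}A(\bar u_tg_i)\eta\big\rangle\,\nu(dt).
\]
Each operator $A(\cdot)$ here has norm at most $(L/M)^{1/2}$. So the errors in (b) and (c) are at most $MC'\ell$. This is less than $\beta$ when $\ell$ is small, independently of $N$. The case $i>j$ of (c) follows by complex conjugation.
\end{proof}

\begin{remark}
For fixed $r$, it suffices to test the criterion for one value of $n$. Indeed, the $R$-matrices with an invariant vector in $V^{\otimes n}$ form a real algebraic set, and these sets decrease with $n$. By Hilbert's basis theorem, they stabilize.
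\end{remark}

\section{The fractional Pauli principle}\label{s4}

Put $\A_N=\End(V^{\otimes N})$ in case (Q), and $\A_N=\End(\tau^{\otimes N})$ for an anyon model. Let $\Tr_1:\A_{N+1}\to\A_N$ be the partial trace over the first factor, understood in the categorical sense for an anyon model. This map is completely positive and satisfies
\[
\Tr_1\big((1\otimes a)\,e\,(1\otimes a')\big)=a\,\Tr_1(e)\,a'.
\]
For $p\in\A_1$, we write $p^{(i)}$ for $p$ acting on the $i$th factor.

\begin{lemma}\label{pos}
Let $p\in\A_1$ be a projection of trace $w$. Put $D_p(y,y')=\Tr_1\big(p^{(1)}\sigma_1(y,y')p^{(1)}\big)$. For every state $\Psi$ and every $g\in L^2(X)$,
\[
w\|g\|^2+N\iint\overline{g(x)}g(x')\big\langle\Psi(x',\cdot),D_p(y,y')\Psi(x,\cdot)\big\rangle\,dx\,dx'\ge0 .
\]
\end{lemma}

\begin{proof}
The projection $\mathbb P_{N+1}$ belongs to $\mathcal B(L^2(X^{N+1}))\otimes\A_{N+1}$. Apply the completely positive map $\Tr_1(p^{(1)}\,\cdot\,p^{(1)})$ to the second tensor factor in \eqref{coset}, with $m=N+1$. The outer factors $1\otimes\mathbb P_N$ commute with $p^{(1)}$ and can be taken out of $\Tr_1$. Evaluate the resulting positive operator on the vector $g\otimes\Psi$.
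\end{proof}

In the rest of this section we consider step functions and anyon models. For an anyon model, take $p=1$. Then $w=d_\tau$, and $\Tr_1\sigma_1=\theta$ is the topological spin \cite[Appendix~E]{Kit}. For an $R$-matrix, the spin is provided by the next lemma. It is essentially contained in \cite{CL}, and in \cite{LPW} for $R^2=1$. We include a short proof.

\begin{lemma}\label{ptr}
Let $R$ be an $R$-matrix. Then $D=\Tr_1R$ is normal. If $p$ is the spectral projection of $D$ for an eigenvalue $\kappa$, then
\[
Rp^{(1)}=p^{(2)}R,\qquad p^{(1)}R=Rp^{(2)},\qquad\Tr_1(p^{(1)}Rp^{(1)})=\kappa p .
\]
\end{lemma}

\begin{proof}
By the braid relation, $RD^{(1)}R^*=\Tr_1(R_2R_1R_2^*)=\Tr_1(R_1^*R_2R_1)$. Its Hilbert--Schmidt scalar product with $D^{(2)}$ is
\[
\Tr\big(D^{*(3)}R_1^*R_2R_1\big)=\Tr\big(D^{*(3)}R_2\big)=r\Tr D^*D .
\]
This is also the squared norm of both operators, so $RD^{(1)}R^*=D^{(2)}$. In the same way, $R^*D^{(1)}R=D^{(2)}$. Taking adjoints gives both relations for $D^*$. Therefore
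\[
DD^*=\Tr_1(RD^{*(2)})=\Tr_1(D^{*(1)}R)=\Tr_1(RD^{*(1)})=\Tr_1(D^{*(2)}R)=D^*D .
\]
Since $p$ is a polynomial in $D$, it satisfies the same two relations. Finally, $\Tr_1(p^{(1)}Rp^{(1)})=\Tr_1(p^{(1)}R)=\Tr_1(Rp^{(2)})=Dp$.
\end{proof}

Let $w_\kappa$ be the multiplicity of the eigenvalue $\kappa$ of $D$. With $\arg\in(-\pi,\pi]$ and $\arg0=0$, define
\[
\alpha:=\min_\kappa\frac{|\arg\kappa|}\pi,\qquad d_*:=\sum_\kappa\frac{w_\kappa}{|\kappa|}.
\]
For an anyon model, put $\alpha:=|\arg\theta|/\pi$ and $d_*:=d_\tau$.

For a Hilbert--Schmidt operator $K$ in $L^2(X)$ and $|q|=1$, let $K^q$ be the operator with kernel $qK(x,x')$ for $y<y'$ and $\bar qK(x,x')$ for $y>y'$. The following estimate is an operator version of the principle of subordination for analytic functions with values in a sector. Its proof uses triangular operators, in the spirit of the Gohberg--Krein--Matsaev theory \cite{GK}.

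\begin{proposition}\label{sector}
Let $q=e^{\pm i\pi\alpha}$ with $0<\alpha\le1$, and let $a>0$. Let $K\ge0$ be a trace class operator with $a+K^q\ge0$. Then, for every trace class operator $0\le\Pi\le1$,
\[
\Tr(\Pi K)\le10\,(a\Tr\Pi)^\alpha(\Tr K)^{1-\alpha}.
\]
\end{proposition}

\begin{proof}
By complex conjugation, we may take $q=e^{i\pi\alpha}$. We may assume that $K$ and $\Pi$ are nonzero. Put $u=a\Tr\Pi/\Tr K$. The claim is trivial if $u^\alpha\ge1/10$, so let $u^\alpha<1/10$. Then $u<1/10$.

{\it Step 1: a triangular operator.} Call a Hilbert--Schmidt operator {\it triangular} if its kernel vanishes for $y<y'$. A product of two triangular operators is triangular, is of trace class, and has trace zero.

Let $G$ have kernel $2\cdot\mathbf 1_{\{y>y'\}}\Pi(x,x')$, so that $\re G=\Pi\ge0$. Since $\Tr G^k=0$ for $k\ge2$, Lidskii's theorem shows that the spectrum of $G$ is $\{0\}$. Put $W=G(1+G)^{-1}$. Then $2W-1=(G-1)(G+1)^{-1}$ is a contraction. For $\xi=(1+G)\eta$,
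\[
\langle\xi,\Pi\xi\rangle\le2\langle\eta,\Pi\eta\rangle+2\|G\eta\|^2=2\re\langle\xi,W\xi\rangle .
\]
Thus $\re W\ge\Pi/2$.

{\it Step 2: a scalar function.} Let $\varphi=\pi(1-\alpha)/2$. On the disc $|\omega-\frac12|\le\frac12$, the point $\omega+iu$ is nonzero and lies in the closed right half-plane. So the function
\[
f(\omega)=e^{i\varphi}(\omega+iu)^\alpha-iu^\alpha
\]
is holomorphic in a neighbourhood of the disc. It satisfies $f(0)=0$, $f'(0)=\alpha u^{\alpha-1}$, and $\re f\ge0$ on the disc.

Write $\omega+iu=\varrho e^{i\vartheta}$ with $|\vartheta|\le\pi/2$ and $\varrho\le1+u$. We use $-qe^{i\varphi}=e^{-i\varphi}$ and the inequality $\sin\alpha t\ge\alpha\sin t$ for $t\in[0,\pi]$. They give
\[
u^\alpha\sin\pi\alpha-\re\big(qf(\omega)\big)=\varrho^\alpha\sin\big(\alpha(\vartheta+\tfrac\pi2)\big)\ge\alpha\varrho^{\alpha-1}\re\omega\ge\frac{\alpha}{1+u}\re\omega .
\]
By von Neumann's inequality \cite{SzN}, a function that is holomorphic near the disc and has nonnegative real part on it takes $W$ to an operator with nonnegative real part. Hence $F=f(W)$ satisfies
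\begin{equation}\label{cert}
S:=\re F\ge0,\qquad\re(qF)\le u^\alpha\sin\pi\alpha-\frac{\alpha}{2(1+u)}\,\Pi .
\end{equation}

{\it Step 3: taking traces.} The operator $F$ is a convergent power series in $G$, of the form $F=f'(0)G+GF_1$ with $F_1$ triangular. So $F$ is triangular, and $S$ is of trace class with $\Tr S=\alpha u^{\alpha-1}\Tr\Pi$.

Triangularity gives $\Tr(FK^q)=q\Tr(FK)$. Taking real parts, we get $\Tr(SK^q)=\Tr\big(K\re(qF)\big)$. By \eqref{cert},
\[
0\le\Tr\big(S(a+K^q)\big)\le(\alpha+\sin\pi\alpha)\,u^\alpha\Tr K-\frac{\alpha}{2(1+u)}\Tr(\Pi K).
\]
Therefore $\Tr(\Pi K)\le2(1+u)(1+\pi)u^\alpha\Tr K\le10\,u^\alpha\Tr K$.
\end{proof}

\begin{theorem}\label{pauli}
Consider a step function $Q$ or an anyon model, with $\alpha>0$. The occupation numbers of every $N$-particle state satisfy
\[
\lambda_1+\dots+\lambda_m\le10\,(d_*m)^\alpha N^{1-\alpha},\qquad\lambda_m\le10\,d_*^{\,\alpha}(N/m)^{1-\alpha},\qquad m\ge1 .
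\]
More generally, let $\gamma$ be the density matrix of a mixture of states with finite mean particle number. Let $\Omega\subset X$ be measurable, and let $0\le\Pi\le\mathbf 1_\Omega$ be of trace class. Then
\begin{equation}\label{local}
\Tr(\Pi\gamma)\le10\,(d_*\Tr\Pi)^\alpha\big(\Tr\mathbf 1_\Omega\gamma\big)^{1-\alpha}.
\end{equation}
\end{theorem}

\begin{proof}
Write $\gamma_\Psi=\sum_\kappa\gamma_\kappa$, where $\langle g,\gamma_\kappa g\rangle=\|p_\kappa^{(1)}A(g)\Psi\|^2$ and $p_\kappa$ are the spectral projections of $D$. For an anyon model there is only one term, with $p_\kappa=1$, $\kappa=\theta$ and $w_\kappa=d_\tau$. Lemmas~\ref{pos} and \ref{ptr} give
\[
a_\kappa+(\gamma_\kappa)^{\kappa/|\kappa|}\ge0,\qquad a_\kappa:=w_\kappa/|\kappa| .
\]
This inequality is preserved by taking mixtures, and by replacing $\gamma_\kappa$ with $K_\kappa=\mathbf 1_\Omega\gamma_\kappa\mathbf 1_\Omega$.

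Proposition~\ref{sector} bounds $\Tr(\Pi K_\kappa)$, with the exponent $|\arg\kappa|/\pi\ge\alpha$. Since also $\Tr(\Pi K_\kappa)\le\Tr K_\kappa$, the same bound holds with the exponent $\alpha$. Summing over $\kappa$ and applying H\"older's inequality, we get \eqref{local}. For the first statement, take $\Omega=X$ and let $\Pi$ project onto the first $m$ eigenvectors of $\gamma_\Psi$.
\end{proof}

The local form \eqref{local} survives the thermodynamic limit.

\begin{corollary}
Let $\gamma_k$ be density matrices as in Theorem~\ref{pauli}, with $\limsup_k\Tr\mathbf 1_\Omega\gamma_k\le\rho|\Omega|$ for every cube $\Omega$. Suppose that they converge weakly, on compactly supported functions, to the kernel $\int e^{i\zeta\cdot(x-x')}\mu(d\zeta)$, where $\mu$ is a finite measure. Then the momentum distribution $\mu$ satisfies
\[
\mu(E)\le10\,\big(d_*|E|/(2\pi)^d\big)^\alpha\rho^{1-\alpha}
\]
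for every Borel set $E$. In particular, $\mu$ is absolutely continuous.
\end{corollary}

\begin{proof}
By regularity of measures, we may take $E$ bounded and open. The operator $\Pi=\mathbf 1_\Omega\mathbf 1_E(-i\nabla)\mathbf 1_\Omega$ has trace $|\Omega||E|/(2\pi)^d$. By Fatou's lemma, \eqref{local} passes to the limit $k\to\infty$. The left-hand side becomes $\int\langle\phi_\zeta,\Pi\phi_\zeta\rangle\,\mu(d\zeta)$, where $\phi_\zeta=\mathbf 1_\Omega e^{i\zeta\cdot x}$. For $\zeta\in E$, we have $\langle\phi_\zeta,\Pi\phi_\zeta\rangle/|\Omega|\to1$ as $\Omega\uparrow X$. Divide by $|\Omega|$ and apply Fatou's lemma again.
\end{proof}

\section{Continuous exchange functions}\label{s5}

Let $Q$ be regular and continuous on $\R^2$. Then $Q$ is locally Lipschitz, $R_s=Q(s,s)$ is a self-adjoint involution, and $D_s:=\Tr_1Q(s,s)$ is self-adjoint. Under the assumptions of \cite{LO}, $D_s$ is the scalar $\varkappa$. We do not make those assumptions here.

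\begin{theorem}\label{cont}
Let $J$ be a compact interval of positive length.

(i) If $D_s$ is negative definite for all $s\in J$, then $\sup_N\Lambda_N(J)<\infty$. Consequently, there is $C_J$ such that $\|a^+(f)\|\le C_J\|f\|$ on the whole Fock space, for all $f\in L^2(J\times Z;V)$.

(ii) Otherwise $\Lambda_N(J)=N$ for all $N$.
\end{theorem}

\begin{proof}
(i) Fix $s\in J$, and choose $c>0$ with $D_s\le-c$. Let $I$ be an interval of length $\ell$ centred at $s$. For a state $\Psi$, let $\lambda\le N$ be the supremum of $\|A(g)\Psi\|^2$ over unit vectors $g$ supported in $I\times Z$.

Apply Lemma~\ref{pos} with $p=1$, and Lemma~\ref{sep} to $\Tr_1Q(y,y')-D_s$ on $I\times I$. For each such $g$, we get
\[
0\le r-c\|A(g)\Psi\|^2+\int\big|\big\langle A(v_tg)\Psi,T_t^{(1)}A(\bar u_tg)\Psi\big\rangle\big|\,\nu(dt)\le r-c\|A(g)\Psi\|^2+C'\ell\lambda .
\]
If $C'\ell\le c/2$, this gives $\lambda\le2r/c$ for all $N$ and $\Psi$. Finitely many such intervals cover $J$, so $\Lambda_N(J)$ is bounded. Finally, for $f=\sum_kf_ke_k$ we have $\|a^+(f)^*\Psi\|\le\sum_k\|A(f_k)\Psi\|$.

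(ii) Let $\kappa\ge0$ be an eigenvalue of $D_s$, with eigenspace $W$ of dimension $w$. By Lemma~\ref{ptr}, $R_s$ preserves $W\otimes W$, and its restriction has partial trace $\kappa$. Since $R_s^2=1$, the symmetric group acts in $W^{\otimes n}$. Let $h_n$ be the dimension of the space of invariant vectors. Taking the trace in the analogue of \eqref{coset} for this action gives
\[
(n+1)h_{n+1}=(w+n\kappa)h_n .
\]
So $h_n>0$ for all $n$, and Theorem~\ref{dich}\,(i) applies.
\end{proof}

\section{Examples}\label{s6}

\subsection{Statistics of group type}

Let a finite group act unitarily in a space $V=\bigoplus_hV_h$ graded by that group, so that $h'V_h=V_{h'hh'^{-1}}$. For $|\zeta|=1$, the formula
\[
R(v\otimes v')=\zeta\,(hv')\otimes v,\qquad v\in V_h,
\]
defines an $R$-matrix. This class contains abelian anyons and the non-abelian anyons of quantum doubles of finite groups.

The partial trace $D$ acts on $V_h$ as $\zeta h$. If $v\in V_h$ and $Dv=\kappa v$, then $R_iv^{\otimes N}=\kappa v^{\otimes N}$ for all $i$. So these particles can condense when $\alpha=0$. When $\alpha>0$, the next proposition shows that Theorem~\ref{pauli} is sharp up to a constant, uniformly in $m$ and $N$.

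\begin{proposition}
Let $0<\alpha\le1$ and $q=e^{\pm i\pi\alpha}$. Suppose that $\K_N$ contains a unit vector $v$ with $\sigma_iv=qv$ for all $i$. Then, for each $1\le m\le N$, some state satisfies $\lambda_1+\dots+\lambda_m\ge\frac13m^\alpha N^{1-\alpha}$.
\end{proposition}

\begin{proof}
We use states $\psi v$, where $\psi$ is a scalar function with exchange phase $q$. By conjugation, we may take $q=e^{i\pi\alpha}$. We let all particles have the same wave function in $z$, and omit this variable.

For $y,y'\in(0,2\pi)$, put
\[
\chi(y,y')=e^{i\alpha(y'-y)/2}\big(1-e^{i(y-y')}\big)^\alpha=e^{i\pi\alpha\operatorname{sgn}(y'-y)/2}\,\big|e^{iy}-e^{iy'}\big|^\alpha .
\]
The Calogero--Sutherland function $\psi_N=\prod_{i<j}\chi(y_i,y_j)$ \cite{Su} has exchange phase $q$. With respect to the measure $dy/2\pi$, Dyson's integral \cite{FW} gives $\|\psi_N\|^2=\Gamma(1+N\alpha)/\Gamma(1+\alpha)^N$.

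Let $g(y)=e^{-i\alpha(N-1)y/2}$. The function $\prod_{j\ge2}(1-\omega e^{-iy_j})^\alpha$ is holomorphic in the unit disc and equals $1$ at $\omega=0$. By the mean value property, $|A(g)\psi_N|=\sqrt N\,|\psi_{N-1}|$. So the occupation of $g$ in the normalized state is
\[
N\,\frac{\Gamma(1+\alpha)\,\Gamma(1+(N-1)\alpha)}{\Gamma(1+N\alpha)}\ge\Gamma(1+\alpha)N^{1-\alpha}\ge\tfrac23N^{1-\alpha}.
\]
Here we used $\Gamma(t+\alpha)\le t^\alpha\Gamma(t)$.

Now place $m$ such states, each with at least $\lfloor N/m\rfloor$ particles and with $N$ particles in total, in disjoint intervals. Extend their product to all orderings of the variables by the exchange relation. By the formula in the proof of Lemma~\ref{loc}, the $m$ orthogonal modes keep their occupations. These add up to at least $\frac23m\lfloor N/m\rfloor^{1-\alpha}\ge\frac13m^\alpha N^{1-\alpha}$.
\end{proof}

\subsection{Ising and Fibonacci anyons}

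Ising anyons have $\theta=e^{i\pi/8}$, and Fibonacci anyons have $\theta=e^{4\pi i/5}$. Theorem~\ref{pauli} gives, respectively,
\[
\lambda_j\le C(N/j)^{7/8}\qquad\text{and}\qquad\lambda_j\le C(N/j)^{1/5}.
\]
We do not know whether these two exponents are attained.

\subsection{Particles of integer spin that cannot condense}

Let $s_x,s_y$ be Pauli matrices. The Bell matrix $R=(1+i\,s_y\otimes s_x)/\sqrt2$ has partial trace $\sqrt2$, so $\alpha=0$ and Theorem~\ref{pauli} says nothing. However, its eigenvalues are $e^{\pm i\pi/4}$, so there is no invariant vector for $n=2$. By Theorem~\ref{dich}, $\Lambda_N(\R)\le CN^{1-\delta}$.

A second example is the composite of five Fibonacci anyons, one from each of five independent layers. Its spin is $(e^{4\pi i/5})^5=1$. Decompose $\K_3$ according to the number $k$ of layers with nontrivial total charge. The full twist acts as $e^{4\pi ik/5}$, so an invariant vector requires $k=0$ or $k=5$.

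For $k=0$, we have $\sigma_1=(e^{3\pi i/5})^5=-1$. For $k=5$, we have the fifth tensor power of a two-dimensional representation whose projective image is dense in $SO(3)$ \cite{FLW}. The closure of the commutator subgroup of that image in $U(2)$ contains $-1$, which acts as $-1$ in the fifth power. So $\K_3$ has no invariant vector, and $\Lambda_N(\R)\le CN^{1-\delta}$. This gives a quantitative counterpart, in terms of occupation numbers, of the algebraic no-go theorem of \cite{Neu}.

\subsection{Systems with particles of opposite type}

Consider the two-component system of \cite{LO}, with locally Lipschitz functions $q_1,q_2$. For $\{i,j\}=\{1,2\}$, it is given by
\[
Q(y,y')\,e_i\otimes e_i=q_1(y,y')\,e_j\otimes e_j,\qquad Q(y,y')\,e_i\otimes e_j=q_2(y,y')\,e_i\otimes e_j .
\]
Here $D_s=q_2(s,s)$, which is identically $1$ or identically $-1$. If it is $-1$, then by Theorem~\ref{cont} all creation and annihilation operators used in \cite{LO} are bounded in the Fock representation. If it is $1$, then complete condensation is possible, with internal state $e_1\otimes e_2\otimes e_1\otimes\cdots$. The function $q_1$ plays no role.

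\end{document}
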